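\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Infinitely Divisible Self-Maps of the Ball]{Infinitely Divisible Self-Maps of the Unit Ball and the Embedding Problem for Composition Semigroups.}
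\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-constant holomorphic self-map of the disc which has iterative roots of all orders belongs to a continuous composition semigroup. In this article, we determine for which dimensions and which dynamical types the same is true on the unit ball of $\C^n$, for maps whose Jacobian does not vanish identically. It is true in every dimension for maps with exactly one fixed point. It is true for hyperbolic maps if and only if $n \leq 2$. For parabolic maps, and for maps with more than one fixed point, it is true only if $n=1$. In the parabolic and hyperbolic cases it fails even when the roots form a semigroup indexed by the positive rationals. In fact, for $n \geq 2$, every self-map without fixed points is a limit of maps which lie in such rational semigroups. As a consequence, we identify the non-degenerate limits of infinitely divisible maps.
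\end{abstract}

\maketitle

\section{Introduction}

For a holomorphic self-map of the unit disc $\D$, the algebraic property of having iterative roots of all orders forces the map to come from a differential equation. The precise statement is the following.

\begin{theorem}\label{disc}
For a non-constant holomorphic map $f : \D \to \D$, these four conditions are equivalent:
\begin{enumerate}
\item\label{cD} (Infinitely divisible) For every $N \geq 1$, the map $f$ is the $N$-th iterate of a holomorphic self-map.
\item\label{cQ} (Rationally embeddable) There are holomorphic self-maps $\varphi_q$, $q \in \Q_{>0}$, with $\varphi_{q+r} = \varphi_q \circ \varphi_r$ and $\varphi_1 = f$.
\item\label{cE} (Embeddable) There are holomorphic self-maps $\psi_t$, depending continuously on $t \in [0,\infty)$, with $\psi_{s+t} = \psi_s \circ \psi_t$, $\psi_0 = \id$ and $\psi_1 = f$.
\item\label{cG} (Generated) $f$ is the time-one map of an equation $\dot z = (\tau - z)(1 - \bar\tau z)p(z)$, where $|\tau| \leq 1$ and $p$ is holomorphic with $\re p \geq 0$.
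\end{enumerate}
\end{theorem}

Berkson and Porta \cite{BP} showed that \eqref{cE} and \eqref{cG} are equivalent. The passage from \eqref{cD} to \eqref{cE} is basic to monotone probability, where convolution of measures is composition of self-maps. It was obtained in that language by Belinschi \cite{Bel} for parabolic maps and by Bercovici \cite{Ber} for maps with an interior fixed point. Hyperbolic maps can be treated with the linear models of Cowen \cite{Cow}, and are also covered by our arguments below. Recently, Soong and Hasebe \cite{SH} proved a compactness theorem for roots of parabolic maps of the disc, and deduced that the monotonically infinitely divisible laws form a weakly closed set.

The first three conditions make sense on the unit ball $\B^n \subset \C^n$. Continuous semigroups there still have generators \cite{Aba, RS}, and the embedding problem has been studied for linear fractional maps \cite{KRS, BCD}. For formal automorphisms in any number of variables, roots of all orders give a logarithm \cite{Pra}. To our knowledge, however, it has not been decided for any $n \geq 2$ whether \eqref{cD}, or even \eqref{cQ}, implies \eqref{cE} for self-maps of the ball. The counterpart of being non-constant is that $f$ be \emph{non-degenerate}, meaning that its Jacobian determinant is not identically zero. We answer both questions for each dimension and each dynamical type.

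Our first main result is positive. A non-degenerate infinitely divisible self-map of $\B^n$ is embeddable if it has exactly one fixed point, or if it is hyperbolic and $n \leq 2$. A non-degenerate rationally embeddable self-map is embeddable whenever it has a fixed point.

Our second main result is that, for $n \geq 2$, no other case holds. There are non-degenerate parabolic maps for all $n \geq 2$, and hyperbolic maps for all $n \geq 3$, which are rationally embeddable but have critical points, and so are not embeddable. For all $n \geq 2$ there is also a non-degenerate infinitely divisible map with a disc of fixed points which is not rationally embeddable. The failure is widespread. On the disc, a limit of infinitely divisible maps is injective or constant. For $n \geq 2$, every self-map without fixed points is a limit of rationally embeddable maps.

The new feature in higher dimensions is that horospheres have rotations of finite order with arbitrarily distant centers. A root of $f$ can carry a point around a very large circle before bringing it back. A hyperbolic map leaves room only for real rotations, and this is why one more dimension is needed in that case.

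Section~\ref{prelim} fixes notation and recalls the classical theorems that we use. Section~\ref{positive} contains the positive results. Proposition~\ref{compact} reduces embedding to a compactness property of the roots, and Theorem~\ref{embedding} follows from a study of roots of hyperbolic maps on a large scale. In Section~\ref{negative} we construct discontinuous rational semigroups. The main step there is the approximation result in Proposition~\ref{localize}, and the conclusions are Theorems~\ref{density} and~\ref{counter}. The example with a disc of fixed points uses a different method and is given in the Appendix.

\section{Preliminaries}\label{prelim}

We write $\Hol(\B^n)$ for the holomorphic self-maps of $\B^n$, with the topology of locally uniform convergence. Composition is written $fg$, and $f^N$ is the $N$-th iterate. Composition is jointly continuous. A family in $\Hol(\B^n)$ is relatively compact if and only if its values at one point form a relatively compact subset of $\B^n$. The image of a non-degenerate map has non-empty interior, and if $fg$ is non-degenerate then so are $f$ and $g$.

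\begin{definition}
A map $f \in \Hol(\B^n)$ is \emph{infinitely divisible}, \emph{rationally embeddable} or \emph{embeddable} if it satisfies condition \eqref{cD}, \eqref{cQ} or \eqref{cE} of Theorem~\ref{disc}, respectively, with all the maps taken in $\Hol(\B^n)$.
\end{definition}

\begin{lemma}\label{critical}
The Jacobian of an embeddable map has no zeros.
\end{lemma}

\begin{proof}
The Jacobian of $\psi_1$ at $x$ is the product of the Jacobians of $\psi_{1/N}$ at the points $\psi_{j/N}(x)$, $0 \leq j < N$. These points lie in a compact set independent of $N$, on which the Jacobian of $\psi_{1/N}$ tends uniformly to $1$.
\end{proof}

A Cayley transform identifies $\B^n$ with the Siegel half-space
\[
\HH^n = \{ (z,w) \in \C \times \C^{n-1} : h(z,w) > 0 \}, \qquad h(z,w) = \im z - |w|^2,
\]
and sends a boundary point of our choice to $\infty$. We put $o = (i,0)$, and write $w(x)$ for the second component of a point $x$. For $x = (z,w)$ and $x' = (z',w')$, let
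\[
P(x,x') = \frac{z - \overline{z'}}{2i} - \langle w, w' \rangle .
\]
Then
\begin{equation}\label{kernel}
2 \re P(x,x') = h(x) + h(x') + |w - w'|^2, \qquad
\cosh^2 d(x,x') = \frac{|P(x,x')|^2}{h(x)h(x')},
\end{equation}
where $d$ is the Kobayashi distance. Holomorphic self-maps do not increase $d$.

Each $\xi = (z_0,w_0)$ with $h(\xi) = 0$ defines a \emph{translation}
\[
T_\xi(z,w) = (z + z_0 + 2i\langle w, w_0 \rangle,\ w + w_0).
\]
A unitary matrix $U$ acts by $(z,w) \mapsto (z,Uw)$. The maps $T_\xi U$ are exactly the automorphisms of $\HH^n$ which preserve $h$. We call them \emph{rigid motions}.

\begin{notation}
Let $\cS$ be the set of holomorphic maps $f : \HH^n \to \C^n$ with $h \circ f \geq h$. It is a semigroup of self-maps of $\HH^n$, and it is closed in the Fr\'echet space of all holomorphic maps $\HH^n \to \C^n$. For $f \in \cS$, put
\[
\lambda(f) = \inf_{x \in \HH^n} \frac{h(f(x))}{h(x)} \in [1,\infty).
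\]
\end{notation}

We need three classical facts. The first is \cite[Theorem~8.2.3]{Rud}. The second is the Denjoy--Wolff theorem for the ball \cite{Her, Mac}. The third is part of the Julia and Julia--Wolff--Carath\'eodory theorems \cite[Theorems~8.5.3 and~8.5.6]{Rud}.

\begin{theorem}\label{classical}
\begin{enumerate}[(a)]
\item The fixed point set of a map in $\Hol(\B^n)$ is empty or is the intersection of $\B^n$ with a complex affine subspace.
\item If $f \in \Hol(\B^n)$ has no fixed point, its iterates converge to a boundary point. When this point is sent to $\infty$, we have $f \in \cS$.
\item If $f = (F,W) \in \cS$ and $\im \zeta > 0$, then $F(s\zeta,0)/s \to \lambda(f)\zeta$ and $W(s\zeta,0)/\sqrt{s} \to 0$ as $s \to +\infty$. Equivalently,
\begin{equation}\label{JWC}
d\bigl( f(s\zeta,0), (\lambda(f)s\zeta, 0) \bigr) \to 0.
\end{equation}
\end{enumerate}
\end{theorem}

In the situation of (b), the map $f$ is \emph{parabolic} if $\lambda(f) = 1$ and \emph{hyperbolic} if $\lambda(f) > 1$. If $f \in \cS$ has no fixed point, its iterates necessarily converge to $\infty$, since $h$ does not decrease along orbits. Applying \eqref{JWC} to $f$, $g$ and $fg$ gives
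\[
\lambda(fg) = \lambda(f)\lambda(g), \qquad f,g \in \cS.
\]
Finally, suppose that $f \in \cS$ has no fixed point and $g^N = f$. Then $g$ has no fixed point and its iterates have the same limit. Hence $g \in \cS$ and $\lambda(g) = \lambda(f)^{1/N}$.

\section{Embedding Theorems for Infinitely Divisible Maps.}\label{positive}

Our first result says that roots with bounded orbits produce a continuous semigroup. This principle is familiar as root compactness in the embedding problem for probability measures on groups, see \cite[Chapter~III]{Hey} and \cite{DM}, and we adapt the argument from that setting.

\begin{proposition}\label{compact}
Let $f \in \Hol(\B^n)$ be non-degenerate. Suppose that $g_k^{N_k} = f$, where $N_k$ divides $N_{k+1}$ and $N_k \to \infty$, and that the family
\[
\{ g_k^j : k \geq 1,\ 0 \leq j \leq N_k \}
\]
is relatively compact. Then $f = \kappa \psi_1$, where $\{\psi_t\}_{t \geq 0}$ is a continuous semigroup with $\psi_0 = \id$, and $\kappa$ lies in a compact group of automorphisms. The maps $\kappa^{\pm 1}$ and $\psi_t$ commute with each other and lie in the closure of the set of iterates of the $g_k$.

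If, moreover, every positive integer divides some $N_k$, then $f$ is embeddable.
\end{proposition}

\begin{proof}
Let $A$ be the set of non-negative elements of $\bigcup_k N_k^{-1}\Z$. Along a diagonal subsequence, the limits $\varphi_q = \lim_k g_k^{qN_k}$ exist for all $q \in A$. They form a semigroup with $\varphi_0 = \id$ and $\varphi_1 = f$. Let $\Gamma$ be the closure of $\{(q,\varphi_q) : q \in A\}$ in $[0,\infty) \times \Hol(\B^n)$. It is a commutative semigroup, and its part $\Gamma_I$ over a compact interval $I$ is compact. Since $A$ is dense in $[0,\infty)$, each fiber $K_t = \{ a : (t,a) \in \Gamma \}$ is non-empty.

We claim that the compact semigroup $K = K_0$ is a group. If $\kappa = \lim \varphi_{q_j}$ with $q_j \to 0$, then $f = a\kappa$ for a limit point $a$ of $\varphi_{1-q_j}$. So all elements of $K$ are non-degenerate. The closure of $\{\kappa^m : m \geq 1\}$ is a compact semigroup, and therefore contains an idempotent. This idempotent is the identity on its image, which has non-empty interior, so it is $\id$. Thus $\kappa^{m_j} \to \id$ for some $m_j \geq 1$, and a limit point of $\kappa^{m_j - 1}$ is an inverse of $\kappa$ in $K$.

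Next, let $a = \lim \varphi_{q_j}$ and $b = \lim \varphi_{r_j}$, where $q_j, r_j \to t$. After passing to a subsequence and possibly exchanging $a$ and $b$, we have $q_j \geq r_j$. Then $a = \kappa b$ for a limit point $\kappa \in K$ of $\varphi_{q_j - r_j}$. Hence $K_t = Ka$ for every $a \in K_t$, and consequently $aK_s = K_{s+t}$.

The map $a \mapsto af$ is injective because $f$ is non-degenerate. So multiplication by $(1,f)$ is a continuous bijection, hence a homeomorphism, from $\Gamma_{[m,m+1]}$ onto $\Gamma_{[m+1,m+2]}$. Let $\cG$ be the quotient of $\Gamma$ by the identifications $(t,a) \sim (t+1,af)$. It is the compact Hausdorff space obtained by gluing the two ends of $\Gamma_{[0,1]}$. Multiplication descends to $\cG$, and it is continuous because $\Gamma_{[0,1]}^2 \to \cG^2$ is a quotient map. Every element is invertible, since $f \in aK_{1-t}$ for $a \in K_t$ and $0 \leq t \leq 1$. Inversion has a closed graph and so is continuous. Thus $\cG$ is a compact abelian group, and the first coordinate gives a continuous surjective homomorphism $\cG \to \R/\Z$.

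Dually, $\Z$ is a subgroup of the discrete group $\widehat{\cG}$. As $\R$ is divisible, the inclusion $\Z \to \R$ extends to a homomorphism $\widehat{\cG} \to \R$. By Pontryagin duality, we get a continuous homomorphism $\sigma : \R \to \cG$ which lifts $\R \to \R/\Z$. For $t \geq 0$, let $\psi_t$ be the unique element of $K_t$ such that $(t,\psi_t)$ has class $\sigma(t)$. Uniqueness gives $\psi_0 = \id$ and $\psi_{s+t} = \psi_s\psi_t$. If $t_j \to t$, every limit point of $(t_j,\psi_{t_j})$ lies over $t$ and has class $\sigma(t)$, so $\psi_{t_j} \to \psi_t$. Since $f, \psi_1 \in K_1$, we have $f = \kappa\psi_1$ with $\kappa \in K$.

Under the last hypothesis, $A = \Q_{\geq 0}$. Then $K$ is divisible, because $\lim \varphi_{q_j}$ is the $m$-th power of any limit point of $\varphi_{q_j/m}$. The automorphism group of the ball is a Lie group, so $K$ is a compact abelian Lie group. Its group of components is finite and divisible, hence trivial. Therefore $K$ is a torus, and $\kappa = \kappa_1$ for a one-parameter subgroup $\{\kappa_t\}$ of $K$. The semigroup $\{\kappa_t\psi_t\}$ embeds $f$.
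\end{proof}

We now study the roots of a hyperbolic map.

\begin{notation}
Until the end of Proposition~\ref{odd}, fix $f \in \cS$ with $\lambda := \lambda(f) > 1$. Let
\[
\cA = \{ a \in \cS : af = fa, \text{ and } a'a = f^2 \text{ for some } a' \in \cS \}.
\]
This set contains $g^j$ whenever $g^N = f$ and $0 \leq j \leq 2N$. For $a,b \in \cA$ and $\im \zeta > 0$, put
\[
\xi_a = a(o) - \bigl( i\,h(a(o)), 0 \bigr), \qquad w_a = w(a(o)),
\]
\[
P_{a,b} = P(\xi_a,\xi_b), \qquad x_a(\zeta) = a(\zeta/\lambda(a), 0).
\]
Thus $\xi_a$ is the boundary point below $a(o)$, and $2\re P_{a,b} = |w_a - w_b|^2$.
\end{notation}

If $a'a = f^2$, then $\lambda(a')\lambda(a) = \lambda^2$. So for $a \in \cA$ we have $1 \leq \lambda(a) \leq \lambda^2$ and
\begin{equation}\label{sandwich}
\lambda(a)\, h \ \leq\ h \circ a \ \leq\ \frac{\lambda(a)}{\lambda^2}\, h \circ f^2 .
\end{equation}
In particular, $1 \leq h(a(o)) \leq C_0 := h(f^2(o))$. The point $fa(o) = af(o)$ has height at most $h(f^3(o))$, and its distance from $a(o)$ is at most $d(f(o),o)$. By \eqref{kernel},
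\begin{equation}\label{period}
\sup_{a \in \cA} |w(fa(o)) - w_a| < \infty .
\end{equation}

The next lemma is a version of \eqref{JWC} which is uniform over $\cA$.

\begin{lemma}\label{uniform}
For each $\zeta$ with $\im \zeta > 0$,
\[
\lim_{s \to \infty}\ \sup_{a \in \cA}\ d\bigl( x_a(s\zeta),\ \xi_a + (s\zeta,0) \bigr) = 0 .
\]
\end{lemma}

\begin{proof}
Let $\delta_s$ be the automorphism $(z,w) \mapsto (sz,\sqrt{s}\,w)$, and put
\[
u(\zeta) = (u_1(\zeta),u_2(\zeta)) = \delta_s^{-1} T_{\xi_a}^{-1} x_a(s\zeta).
\]
We must show that $u(\zeta) \to (\zeta,0)$ along any sequence of pairs $(a,s)$ with $s \to \infty$. By \eqref{sandwich}, and by \eqref{JWC} for $f^2$, we have $h(u(\zeta)) \to \im \zeta$. The map $T_{\xi_a}^{-1}a$ does not increase the distance between $(s\zeta/\lambda(a),0)$ and $o$. By \eqref{kernel}, this says that
\[
\Bigl| u_1(\zeta) + \frac{i\,h(a(o))}{s} \Bigr|^2 \leq \lambda(a)\, h(a(o))\, \frac{h(u(\zeta))}{\im \zeta}\, \Bigl| \frac{\zeta}{\lambda(a)} + \frac{i}{s} \Bigr|^2 .
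\]
So $u(i)$ stays in a compact subset of $\HH^n$, and the maps $u$ form a normal family. Any limit $(v_1,v_2)$ satisfies
\[
\im v_1(\zeta) - |v_2(\zeta)|^2 = \im \zeta, \qquad |v_1(\zeta)|^2 \leq C_0|\zeta|^2 .
\]
By the identity, $|v_2|^2$ is harmonic. Hence $v_2$ is constant, and then so is $v_1(\zeta) - \zeta$. Letting $\zeta \to 0$ in the inequality gives $v_1(\zeta) = \zeta$, and therefore $v_2 = 0$.
\end{proof}

\begin{proposition}\label{geometry}
For every $\epsilon > 0$ there is a constant $C_\epsilon$ with the following properties.
\begin{enumerate}[(a)]
\item If $a,b \in \cA$, then $|\im P_{a,b}| \leq \epsilon |w_a - w_b|^2 + C_\epsilon$.
\item If $c \in \cS$ and $a,b,ca,cb \in \cA$, then
\[
|w_{ca} - w_{cb}| \leq \bigl( \lambda(c)^{1/2} + \epsilon \bigr) |w_a - w_b| + C_\epsilon .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\zeta,\zeta'$ in the upper half-plane, and put $v = (\zeta - \overline{\zeta'})/2i$. Every $v$ with $\re v > 0$ arises in this way. Consider a sequence of triples $(a,b,s)$ along which $s \to \infty$ and $P_{a,b}/s \to p$. We have
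\[
P\bigl( \xi_a + (s\zeta,0),\ \xi_b + (s\zeta',0) \bigr) = P_{a,b} + sv,
\]
so Lemma~\ref{uniform} and \eqref{kernel} give
\begin{equation}\label{limit}
\cosh d\bigl( x_a(s\zeta), x_b(s\zeta') \bigr) \to \frac{|p + v|}{(\im \zeta \, \im \zeta')^{1/2}} .
\end{equation}

To prove (a), suppose that $s = |P_{a,b}|$, so that $|p| = 1$. Since $f$ commutes with $a$, \eqref{JWC} shows that the distance from $f(x_a(s\zeta))$ to $x_a(\lambda s\zeta)$ tends to zero. The same holds for $b$. We apply \eqref{limit} with $s$ and with $\lambda s$. As $f$ does not increase distances, we obtain $|p/\lambda + v| \leq |p + v|$, that is,
\[
2(1 - \lambda^{-1}) \re(p\bar v) \geq -(1 - \lambda^{-2}) .
\]
Taking $v = 1 + it$ with $t \to \pm\infty$ forces $\im p = 0$. We have shown that $\im P_{a,b} = o(|P_{a,b}|)$ as $|P_{a,b}| \to \infty$. Since $2\re P_{a,b} = |w_a - w_b|^2$, part (a) follows.

Suppose that (b) fails for some $\epsilon$. Then there is a sequence of triples $(a,b,c)$ along which $s := \frac12 |w_{ca} - w_{cb}|^2 \to \infty$ and
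\[
|w_{ca} - w_{cb}| > (\lambda(c)^{1/2} + \epsilon)|w_a - w_b| .
\]
By (a), $P_{ca,cb}/s \to 1$. Passing to a subsequence and using (a) again, we may assume that $\lambda(c) \to \mu \in [1,\lambda^2]$ and $P_{a,b}/s \to p$, where $p$ is real and $0 \leq p < 1/\mu$. Now $c(x_a(s\zeta)) = x_{ca}(\lambda(c)s\zeta)$, and similarly for $b$. As $c$ does not increase distances, \eqref{limit} gives $|1/\mu + v| \leq |p + v|$. This is false for $v = 1$.
\end{proof}

Part (a) has two consequences. First, take $b = \id$, so that $\xi_b = 0$. We see that a bound on $w_a$ gives a bound on $\xi_a$. Since $1 \leq h(a(o)) \leq C_0$,
\begin{equation}\label{bounded}
\text{a subset of $\cA$ on which $w_a$ is bounded is relatively compact.}
\end{equation}
Second, let $n = 2$, so that $w_a \in \C$. For $a,b,c \in \cA$,
\[
\im(P_{a,b} + P_{b,c} + P_{c,a}) = -\im(w_a \bar w_b + w_b \bar w_c + w_c \bar w_a).
\]
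Up to sign, the right side is twice the area of the triangle with vertices $w_a, w_b, w_c$. Hence, uniformly in $a,b,c \in \cA$ as $\rho \to \infty$,
\begin{equation}\label{flat}
\text{such a triangle of diameter at most $\rho$ has area $o(\rho^2)$.}
\end{equation}
On a large scale, then, the points $w_a$ lie on a real line, and a root of high order can at most reflect this line. For roots of odd order we get the following.

\begin{proposition}\label{odd}
Let $n = 2$. If $g_k^{N_k} = f$, where the $N_k$ are odd and tend to infinity, then $\{ g_k^j : k \geq 1,\ 0 \leq j \leq N_k \}$ is relatively compact.
\end{proposition}

\begin{proof}
We suppress the index $k$. Put $y_l = w_{g^l}$ for $0 \leq l < N$, and read the subscript modulo $N$. Let $\rho$ be the diameter of $\{y_l\}$. If the conclusion fails, then by \eqref{bounded} we may pass to a subsequence along which $\rho \to \infty$. All error terms below refer to this limit and are uniform in the subscripts.

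Choose $\alpha,\beta$ with $|y_\alpha - y_\beta| = \rho$. Write the orthogonal projection of $y_l$ to the line through these two points as $y_\alpha + t_l(y_\beta - y_\alpha)$. Then $t_l \in [0,1]$, $t_\alpha = 0$ and $t_\beta = 1$. By \eqref{flat}, each $y_l$ is within $o(\rho)$ of its projection, so that $|y_l - y_m| = \rho|t_l - t_m| + o(\rho)$. Proposition~\ref{geometry}(b) with $c = g^r$, together with \eqref{period}, now gives
\begin{equation}\label{shift}
|t_{l+r} - t_{m+r}| \leq \lambda^{r/(2N)} |t_l - t_m| + o(1), \qquad 0 \leq r \leq N .
\end{equation}

Take $r = 1$, and note that $\lambda^{1/(2N)} \to 1$. The choice $l = \alpha - 1$, $m = \beta - 1$ shows that one of $t_{\alpha-1}, t_{\beta-1}$ is $o(1)$ and the other is $1 - o(1)$. For arbitrary $l$, we also get
\[
t_{l+1} \leq |t_l - t_{\alpha-1}| + o(1), \qquad 1 - t_{l+1} \leq |t_l - t_{\beta-1}| + o(1).
\]
Therefore either $t_{l+1} = t_l + o(1)$ for all $l$, or $t_{l+1} = 1 - t_l + o(1)$ for all $l$.

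Put $D_l = t_{\beta+l} - t_{\alpha+l}$. By \eqref{shift} with $r = N - l$, we have $|D_l| \geq \lambda^{-1/2} - o(1)$. In the first case, $D_{l+1} = D_l + o(1)$, so all the $D_l$ have the same sign. This is impossible, since their sum over $\Z/N\Z$ is zero. In the second case, $D_{l+1} = -D_l + o(1)$, so the signs alternate around $\Z/N\Z$. This is impossible, since $N$ is odd.
\end{proof}

\begin{theorem}\label{embedding}
A non-degenerate map $f \in \Hol(\B^n)$ is embeddable in each of the following cases:
\begin{enumerate}[(a)]
\item $f$ is infinitely divisible and has exactly one fixed point;
\item $f$ is rationally embeddable and has a fixed point;
\item $f$ is infinitely divisible and hyperbolic, and $n \leq 2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), every root of $f$ commutes with $f$, and so fixes its fixed point. Proposition~\ref{compact} applies with $N_k = k!$.

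In case (b), let $g_k = \varphi_{1/k!}$. An iterate of $g_k$ has a fixed point, so $g_k$ has one by Theorem~\ref{classical}(b). The fixed point sets of the $g_k$ form a decreasing sequence of non-empty affine slices of the ball, which must stabilize. Thus the $g_k$ have a common fixed point, and Proposition~\ref{compact} applies again.

In case (c), we may assume that $f \in \cS$. If $n = 1$, there is no variable $w$, so $\cA$ is relatively compact by \eqref{bounded}, and we conclude as before. Let $n = 2$. Propositions~\ref{odd} and~\ref{compact}, with $N_k = 1 \cdot 3 \cdots (2k+1)$, give $f = \kappa\psi_1$, where $\kappa^{\pm 1}$ and the $\psi_t$ belong to $\cS$ and commute with $f$. We are done if $\kappa = \id$, so suppose that $\kappa \neq \id$. Since $\kappa^{\pm 1} \in \cS$, the map $\kappa$ is a rigid motion. It lies in a compact group, so it is not a translation. Hence
\[
w(\kappa(x)) = \theta\, w(x) + w_0, \qquad |\theta| = 1, \quad \theta \neq 1 .
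\]

We claim that $w_a$ is bounded as $a$ ranges over all the maps $g^j$ with $g^N = f$ and $0 \leq j \leq N$, where $N$ is now arbitrary. By \eqref{bounded} and Proposition~\ref{compact}, this will finish the proof.

Suppose that $|w_a| \to \infty$ along a sequence of such maps. For $0 \leq t \leq 1$ we have $\psi_t a \in \cA$, because $(g^{N-j}\kappa\psi_{1-t})(\psi_t a) = f^2$. Taking $j = 0$ shows that $\psi_t \in \cA$ as well. Consider the continuous path
\[
\gamma(t) = w_{\psi_t a}/w_a, \qquad 0 \leq t \leq 1 .
\]
It starts at $\gamma(0) = 1$. Since $\kappa\psi_1 a = fa$, \eqref{period} gives $\gamma(1) \to \theta^{-1}$. The points $w_{\psi_t}$ are bounded. We apply Proposition~\ref{geometry}(b) to the pair $(a,\id)$ with $c = \psi_t$, and to the pair $(\psi_t a,\id)$ with $c = \psi_{1-t}$. This yields
\[
|\gamma(t)| \leq C + o(1), \qquad |\gamma(1)| \leq C|\gamma(t)| + o(1)
\]
for a constant $C$. So $|\gamma|$ is eventually bounded above and bounded away from zero. By \eqref{flat}, applied to the triangle with vertices $0$, $w_a$, $w_{\psi_t a}$, we have $\im \gamma(t) \to 0$ uniformly in $t$. Eventually, then, $\gamma$ does not meet the imaginary axis, and so it stays in the right half-plane. It follows that $\theta^{-1}$ is real and non-negative. This contradicts $|\theta| = 1$, $\theta \neq 1$.
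\end{proof}

\section{Discontinuous Rational Semigroups.}\label{negative}

In this section $n \geq 2$. We will take approximate roots repeatedly and pass to a limit, in the spirit of the method of Anosov and Katok \cite{AK}. The maps for which we can write down approximate roots are those which are nearly trivial far away.

\begin{definition}
A map $b = (F,W) \in \cS$ is \emph{localized} if $h \circ b > h$ everywhere and
\[
|F(z,w) - z| + |w|\,|W(z,w) - w| \to 0
\]
as $|w| \to \infty$, uniformly for $(z,w) \in \HH^n$.
\end{definition}

Such a map disappears when it is conjugated by a distant motion. A one-variable form of this observation is used in \cite[Section~4]{SH} to construct infinitesimal arrays.

\begin{lemma}\label{far}
Let $b$ be localized, and let $R_k$ be rigid motions with $|w(R_k(0))| \to \infty$. Then $R_k^{-1} b R_k \to \id$. In particular, $\lambda(b) = 1$.
\end{lemma}

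\begin{proof}
Let $R = T_\xi U$ with $\xi = (z_0,w_0)$, and write $b(R(x)) - R(x) = (z',w')$. Since $R$ is affine,
\[
R^{-1} b R(x) - x = \bigl( z' - 2i\langle w', w_0 \rangle,\ U^{-1}w' \bigr).
\]
For $x$ in a compact set, $w(R(x)) = w_0 + O(1)$. So the right side tends to zero uniformly as $|w_0| \to \infty$. Finally, $h(R_k(o)) = 1$ and $h(b(R_k(o))) \to 1$.
\end{proof}

\begin{proposition}\label{localize}
The localized maps are dense in $\cS$.
\end{proposition}

\begin{proof}
It suffices to approximate maps of the form
\[
f(z,w) = f_*(z + i\epsilon, (1-\epsilon)w), \qquad f_* \in \cS, \quad 0 < \epsilon < 1 .
\]
Write $f = (F,W)$, and put
\[
G(z) = F(z,0), \qquad E = F - G, \qquad V = W - w .
\]
We will cut off $E$ and $V$ by a slowly varying holomorphic factor, and then truncate $G$, which is a function of one variable.

The function $G$ is holomorphic for $\im z > -\epsilon$, and $\im G(z) \geq \im z + \epsilon$ there. By the Nevanlinna representation, $|G(z)| = O((1+|z|)^2)$ for $\im z \geq 0$. For fixed $z$ with $\im z > 0$, the function $F(z,\cdot)$ has positive imaginary part on the ball of radius $(\im z)^{1/2}/(1-\epsilon)$. The Schwarz lemma gives $|F - G| \leq (1-\epsilon)|F - \overline{G}|$ on $\HH^n$, so that $|E| \leq (2/\epsilon)\im G$. Also $|w|^2 < \im z < \im G$ and $|W|^2 < \im F$. Thus there is a constant $C$ such that
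\begin{equation}\label{transverse}
|E| + 2|w||V| + 2|V|^2 \leq C \im G \quad \text{on } \HH^n .
\end{equation}

At each point $(z,w) \in \HH^n$, consider the function
\[
Q(\zeta) = \im(\zeta E) + |w|^2 - |w + \zeta V|^2, \qquad |\zeta| \leq 1 .
\]
By \eqref{transverse}, it is Lipschitz with constant $C \im G$. It is concave, $Q(0) = 0$, and
\[
Q(1) = h \circ f - h + \im z - \im G \geq \im z - \im G .
\]
Since $\im z - \im G < 0$, it follows that
\begin{equation}\label{concave}
Q(t) \geq \im z - \im G, \qquad 0 \leq t \leq 1 .
\end{equation}

Fix a positive integer $m$, and define
\[
\chi(z) = \frac1m \sum_{j=m+1}^{2m} (1 - 2^{-j} i z)^{-5}, \qquad \im z \geq 0 .
\]
The $j$-th summand has modulus at most $\min(1, 2^j/|z|)$, and differs from $1$ by at most $5|z|/2^j$. Replacing the summands with $2^j > |z|$ by $1$, and the others by $0$, changes the sum by at most $10 + 2$. Hence $|\chi| \leq 1$, and $\chi(z)$ is always within $12/m$ of the interval $[0,1]$. From \eqref{concave} and the Lipschitz bound, we get
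\begin{equation}\label{near}
Q(\chi(z)) \geq -\im B(z), \qquad B(z) := \Bigl( 1 + \frac{12C}{m} \Bigr) G(z) - z .
\end{equation}
Moreover, $\chi(z) = O(|z|^{-5})$, so $|Q(\chi(z))| \leq C|\chi(z)| \im G(z) = O(|z|^{-3})$. We may therefore choose $\rho \geq m$ such that
\begin{equation}\label{away}
|Q(\chi(z))| < \frac{1}{m(1+|z|)^2} \quad \text{for all } (z,w) \in \HH^n \text{ with } |z| \geq \rho .
\end{equation}

The function $B$ is holomorphic near the closed upper half-plane, on which $\im B \geq \epsilon$. For $r > 0$, put
\[
B_r(z) = \Bigl( \frac{1}{B(z)} - \frac{z}{r} \Bigr)^{-1} .
\]
The expression in parentheses has imaginary part less than $-(\im z)/r$. So $\im B_r > 0$ and $|B_r(z)| \leq r/\im z$. Choose $r$ so large that
\begin{equation}\label{truncate}
|B_r(z) - B(z)| < \frac{1}{m(1+\rho)^2} \quad \text{for } |z| \leq \rho,\ \im z \geq 0 .
\end{equation}
Now define
\[
b_m(z,w) = \Bigl( z + B_r(z) - \frac{1}{m(z+i)} + \chi(z)E(z,w),\ \ w + \chi(z)V(z,w) \Bigr).
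\]
Since $\im(-1/(z+i)) \geq (1+|z|)^{-2}$, we have
\[
h \circ b_m - h \ \geq\ \im B_r(z) + \frac{1}{m(1+|z|)^2} + Q(\chi(z)) .
\]
This is positive for $|z| \leq \rho$ by \eqref{near} and \eqref{truncate}, and for $|z| \geq \rho$ by \eqref{away}. If $|w| \to \infty$, then $\im z \to \infty$. So $B_r(z) \to 0$, and $|\chi E| + |w||\chi V| \to 0$ by \eqref{transverse}. Thus $b_m$ is localized.

Finally, let $m \to \infty$. Then $\chi \to 1$ and $B_r(z) \to G(z) - z$ locally uniformly, so $b_m \to f$.
\end{proof}

To treat hyperbolic maps at the same time, write $w \cdot w' = \sum_j w_j w_j'$, and for $\mu \geq 1$ put
\[
L_\mu(z,w) = \bigl( \mu z - i(\mu - 1)\, w \cdot w,\ w \bigr).
\]
Quadratic maps of this kind appear in \cite{Ost} as examples with non-isolated boundary repelling fixed points. We have
\[
h \circ L_\mu = \mu h + (\mu-1)(|w|^2 - \re (w \cdot w)),
\]
so $L_\mu \in \cS$ and $\lambda(L_\mu) = \mu$. In the coordinates $(Z,w)$, where $Z = z - i\, w \cdot w$, the map $L_\mu$ is $(Z,w) \mapsto (\mu Z, w)$. For a real vector $c \in \R^{n-1}$, the translation $\tau_c = T_{(i|c|^2,c)}$ is $(Z,w) \mapsto (Z, w+c)$. It follows that $L_\mu L_\nu = L_{\mu\nu}$, and that $L_\mu$ commutes with each $\tau_c$ and with each real orthogonal matrix $U$. Note that $L_1 = \id$.

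\begin{proposition}\label{root}
Suppose that $\mu = 1$, or that $\mu > 1$ and $n \geq 3$. Let $a \in \cS$, $M \geq 2$ and $\nu = \mu^{1/M}$. Then $L_\mu a$ is a limit of maps $g^M$, where $g = L_\nu R b$, the map $R$ is a rigid motion, and $b$ is localized. Every such $g$ satisfies $\lambda(g) = \nu$ and $h \circ g > h$.
\end{proposition}

\begin{proof}
By Proposition~\ref{localize}, we may assume that $a = b$ is localized. If $\mu = 1$, let $U$ be multiplication by $e^{2\pi i/M}$. If $\mu > 1$, let $U$ be the real rotation by $2\pi/M$ in the first two coordinates of $w$. This is where $n \geq 3$ is used. Put $c = (t,0,\ldots,0)$ with $t > 0$, and $R = \tau_c U \tau_c^{-1}$. In both cases, $R^M = \id$ and $R$ commutes with $L_\nu$. Writing $b_{(j)} = R^{-j} b R^j$, we obtain
\[
(L_\nu R b)^M = (L_\nu b_{(M-1)}) \cdots (L_\nu b_{(1)}) (L_\nu b) .
\]
For $0 < j < M$, the vector $w(R^j(0)) = c - U^j c$ tends to infinity with $t$. By Lemma~\ref{far}, $b_{(j)} \to \id$. So the right side tends to $L_\nu^M b = L_\mu b$. The last assertion follows from $\lambda(R) = \lambda(b) = 1$ and $h \circ b > h$.
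\end{proof}

The map $Rb$ is no longer localized, but it belongs to $\cS$, so the proposition can be applied to $g$ in turn.

\begin{theorem}\label{density}
Suppose that $\mu = 1$ and $n \geq 2$, or that $\mu > 1$ and $n \geq 3$. For every $a \in \cS$, the map $L_\mu a$ is a limit of rationally embeddable maps $f \in \cS$ which have no fixed point and satisfy $\lambda(f) = \mu$.

In particular, for $n \geq 2$, every self-map of $\B^n$ without fixed points is a limit of rationally embeddable parabolic maps.
\end{theorem}

\begin{proof}
Fix a complete metric $\Delta$ which defines the topology of $\cS$, and an exhaustion of $\HH^n$ by compact sets $X_k$. The sets
\[
O_k = \{ f \in \cS : h \circ f > h \text{ on } X_k,\ \ \lambda(f) < \mu + 1/k \}
\]
are open in $\cS$, because $\lambda$ is an infimum of continuous functions.

Put $\mu_k = \mu^{1/k!}$ and $g_1 = L_\mu a$, and let $\epsilon_1 > 0$ be arbitrary. Suppose that $k \geq 2$, and that $g_{k-1} \in L_{\mu_{k-1}}\cS$ and $\epsilon_{k-1}$ have been chosen. By Proposition~\ref{root} with $M = k$, and by continuity of composition, there is $g_k \in L_{\mu_k}\cS$ such that $\lambda(g_k) = \mu_k$, $h \circ g_k > h$, and
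\begin{equation}\label{cauchy}
\Delta\bigl( g_k^{kj}, g_{k-1}^{j} \bigr) < \epsilon_{k-1}/2, \qquad 1 \leq j \leq k! .
\end{equation}
Then $g_k^{k!} \in O_k$. Choose $0 < \epsilon_k \leq \epsilon_{k-1}/2$ so that the closed ball of radius $\epsilon_k$ about $g_k^{k!}$ lies in $O_k$.

Let $q \in \Q_{>0}$. For large $k$, the number $j = q\,(k-1)!$ is an integer between $1$ and $k!$. By \eqref{cauchy}, the limit
\[
\varphi_q = \lim_{k \to \infty} g_k^{q\,k!}
\]
exists in $\cS$. Continuity of composition gives $\varphi_{q+r} = \varphi_q\varphi_r$. The map $f = \varphi_1$ satisfies
\[
\Delta(f, g_k^{k!}) \leq \sum_{l \geq k} \epsilon_l/2 \leq \epsilon_k .
\]
So $f$ is within $\epsilon_1$ of $L_\mu a$, and it lies in $O_k$ for all $k \geq 2$. Hence $\lambda(f) \leq \mu$, and $h \circ f > h$ everywhere, so that $f$ has no fixed point. The inequality $h \circ g_k^{k!} \geq \mu h$ passes to the limit, and therefore $\lambda(f) = \mu$.

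The last statement is the case $\mu = 1$, combined with Theorem~\ref{classical}(b).
\end{proof}

\begin{theorem}\label{counter}
For every $n \geq 2$ there is a parabolic self-map of $\B^n$, and for every $n \geq 3$ there is a hyperbolic self-map of $\B^n$, which is non-degenerate and rationally embeddable but not embeddable. In the hyperbolic case, $\lambda(f) > 1$ may be prescribed.
\end{theorem}

\begin{proof}
The map $a(z,w) = (z - 1/z, w)$ belongs to $\cS$. The Jacobian of $L_\mu a$ is $\mu(1 + z^{-2})$, whose restriction to $w = 0$ has an isolated zero at $z = i$. By Hurwitz's theorem, every map sufficiently close to $L_\mu a$ has a Jacobian which vanishes somewhere but not identically. Such a map is not embeddable, by Lemma~\ref{critical}. Now apply Theorem~\ref{density}.
\end{proof}

We can also identify the limits of infinitely divisible maps.

\begin{corollary}
Let $n \geq 2$, and let $f \in \Hol(\B^n)$ be non-degenerate. Then $f$ is a limit of infinitely divisible maps if and only if $f$ is embeddable, or has no fixed point, or has more than one fixed point.
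\end{corollary}

\begin{proof}
Embeddable maps are infinitely divisible, and maps without fixed points are covered by Theorem~\ref{density}. If $f$ has more than one fixed point, then by Theorem~\ref{classical}(a) we may assume that it fixes every point $(z,0)$ of $\HH^n$. Letting $y \to \infty$ in the inequality $d(f(x),(iy,0)) \leq d(x,(iy,0))$, and using \eqref{kernel}, we find that $h(f(x)) \geq h(x)$. So $f \in \cS$, and Theorem~\ref{density} applies again.

Conversely, let $f$ have exactly one fixed point $p$, and let $f_k \to f$ with $f_k$ infinitely divisible. Take a small closed ball about $p$. For large $k$, the map $f_k$ has no fixed point on its boundary, and it has a fixed point $p_k$ in its interior by Rouch\'e's theorem for holomorphic maps. By Theorem~\ref{classical}(a), $p_k$ is the only fixed point of $f_k$. So the $N$-th roots of $f_k$ fix $p_k$, and a subsequence of them converges to an $N$-th root of $f$. Thus $f$ is infinitely divisible, and it is embeddable by Theorem~\ref{embedding}(a).
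\end{proof}

\begin{remark}
By Proposition~\ref{compact}, no orbit $\{\varphi_q(x) : 0 < q \leq 1\}$ of the semigroups in Theorem~\ref{counter} is relatively compact. Our obstruction to embedding is a critical point. We do not know whether an injective, rationally embeddable self-map of the ball must be embeddable.
\end{remark}

\appendix

\section{An example with a disc of fixed points}

Here we show that rational embeddability cannot be weakened to infinite divisibility in Theorem~\ref{embedding}(b).

\begin{theorem}
For every $n \geq 2$ there is a non-degenerate, infinitely divisible map in $\Hol(\B^n)$ which fixes a disc pointwise and is not rationally embeddable.
\end{theorem}

\begin{proof}
Choose pairwise disjoint open hyperbolic half-planes $H_1, H_2, \ldots$ in $\D$, with $0 \in H_1$. Let $N \geq 2$. Seen from a point of $H_N$ far from its boundary geodesic, the set $\D \setminus H_N$ subtends an angle smaller than $2\pi/N$. The hyperbolic rotation $R_N$ by $2\pi/N$ about such a point satisfies
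\[
R_N^j(\D \setminus H_N) \subset H_N, \qquad 0 < j < N .
\]
Let $\Lambda$ be the group generated by the $R_N$. As in Klein's ping-pong argument, each non-trivial reduced word in these rotations maps $H_1$ into some $H_N$ with $N \geq 2$. So the half-planes $\gamma(H_1)$, $\gamma \in \Lambda$, are pairwise disjoint, and $\Lambda$ acts freely on the orbit $Y = \Lambda \cdot 0$.

Let $I$ be the open arc of the unit circle which bounds $H_1$. The arcs $\gamma(I)$ are disjoint, and $|\gamma'| \geq (1 - |\gamma(0)|)/2$ on the circle. Summing the lengths of these arcs gives $\sum_\gamma (1 - |\gamma(0)|) < \infty$. Let $a$ be the Blaschke product with simple zeros at the points of $Y$.

Write the points of $\B^n$ as $(x,y) \in \C \times \C^{n-1}$. For a holomorphic function $b$ on $\D$ with $|b| \leq 1$, define $M_b \in \Hol(\B^n)$ by $M_b(x,y) = (x, b(x)y)$. The map $f = M_a$ fixes the disc $y = 0$ and has Jacobian $a(x)^{n-1}$. It is therefore non-degenerate, and it is not embeddable by Lemma~\ref{critical}. By Theorem~\ref{embedding}(b), it is not rationally embeddable.

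It remains to find an $N$-th root of $f$. Each automorphism $\gamma$ of $\D$ extends to the automorphism $(x,y) \mapsto (\gamma(x), \gamma'(x)^{1/2}y)$ of $\B^n$. Conjugating $(x,y) \mapsto (e^{2\pi i/N}x, y)$ by such an extension, we get an automorphism $\widetilde R$ of order $N$ of the form $(x,y) \mapsto (R_N(x), c(x)y)$. It satisfies $M_b \widetilde R = \widetilde R M_{b \circ R_N}$, and so
\[
(\widetilde R M_b)^N = M_{\tilde b}, \qquad \tilde b = \prod_{j=0}^{N-1} b \circ R_N^j .
\]
Let $b$ be a Blaschke product with one simple zero in each $R_N$-orbit in $Y$, and no other zeros. All these orbits have $N$ points, so $\tilde b$ is a unimodular constant times $a$. After multiplying $b$ by a suitable unimodular constant, we have $\tilde b = a$, and hence $(\widetilde R M_b)^N = f$.
\end{proof}

\end{document}
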